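# The cohomology rings of quiver Grassmannians of Dynkin type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present by generators and relations the integral cohomology ring of every quiver Grassmannian of every Dynkin quiver. This solves a problem of Cerulli Irelli, Esposito, Fang and Fourier. It also shows that their specialization maps are surjective in types D and E, and it determines the kernels. We deduce that a conjecture of Kamnitzer, Knutson and Mirković, in the form stated by Dong, holds for all representations of Dynkin quivers, and we show that it fails for general modules over the preprojective algebra. The presentation extends to quiver flag varieties and implies monotonicity of the local intersection cohomology of orbit closures.

## 1. Introduction

We work over $\mathbb C$. Cohomology has integer coefficients unless stated otherwise.

Let $Q$ be a quiver of type A, D or E, with vertex set $I$ and any orientation. For a representation $M$ and $e\in\mathbb N^I$, the quiver Grassmannian $\mathrm{Gr}_e(M)\subset\prod_i\mathrm{Gr}_{e_i}(M_i)$ parametrizes the subrepresentations of dimension vector $e$. It is often singular and reducible. It carries tautological bundles $\mathcal U_i$ of rank $e_i$.

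Suppose $M$ degenerates to $N$, meaning that $N$ lies in the orbit closure of $M$. Then there is a specialization map $H^*(\mathrm{Gr}_e(N))\to H^*(\mathrm{Gr}_e(M))$ [CEFF]. For semisimple $N$ it is the restriction map

$$c_M:H^*\Big(\prod_i\mathrm{Gr}_{e_i}(M_i)\Big)\longrightarrow H^*(\mathrm{Gr}_e(M)).$$

### Previous results

* Cerulli Irelli, Esposito, Franzen and Reineke [CEFR] proved that $\mathrm{Gr}_e(M)$ has an affine paving, and that $c_M$ is surjective when $M$ is rigid.
* Lanini and Strickland [LS] proved surjectivity of specialization for degenerations of flag varieties.
* Cerulli Irelli, Esposito, Fang and Fourier [CEFF] proved surjectivity for all quivers of type A. They leave types D and E open. After their Corollary 1.2 they pose the problem of describing $\ker c_M$, and hence $H^*(\mathrm{Gr}_e(M))$, by generators and relations.
* Dong [D] stated a conjectural presentation over $\mathbb C$ for modules over the preprojective algebra, attributing the conjecture to Kamnitzer, Knutson and Mirković. He proved it for representations of a quiver of type A. The shape of the relations below comes from this conjecture.

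### New results

Write $[A,B]=\dim\mathrm{Hom}_Q(A,B)$, and let

$$\langle y,e\rangle=\sum_i y_ie_i-\sum_{a:i\to j}y_ie_j$$

be the Euler form. Put

$$\Lambda_e=\mathbb Z[u_{i,p}: i\in I,\ 1\le p\le e_i],\qquad u_i(z)=1+\sum_pu_{i,p}z^p .$$

For a representation $Y$ of dimension vector $y$, define $c^Y_p\in\Lambda_e$ by

$$c^Y(z)=\sum_p c^Y_pz^p=\frac{\prod_{a:i\to j}u_j(z)^{y_i}}{\prod_i u_i(z)^{y_i}} .$$

Thus $c_0^Y=1$, and $c^Y_p=0$ for $p<0$.

**Theorem A.** *For every Dynkin quiver and all $M$ and $e$, the assignment $u_{i,p}\mapsto c_p(\mathcal U_i)$ induces an isomorphism*

$$\Lambda_e\Big/\Big(c^Y_p\ :\ Y\text{ indecomposable},\ \ p>[Y,M]-\langle\dim Y,e\rangle\Big)\ \xrightarrow{\ \sim\ }\ H^*(\mathrm{Gr}_e(M)).$$

**Corollary B.** *If $M$ degenerates to $N$, the specialization map is surjective. Its kernel is generated by the finitely many classes $c^Y_p$ with $Y$ indecomposable and*

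$$[Y,M]<p+\langle\dim Y,e\rangle\le[Y,N].$$

*For semisimple $N$, these classes generate $\ker c_M$.*

Theorem C (Section 6) treats the conjecture stated by Dong. Theorem D (Section 7) extends Theorem A to flags of subrepresentations, and Corollary E gives the monotonicity statement.

### Method

A related geometric idea lies behind the paper of Cerulli Irelli, Esposito and Marietti [CEM]. They compare a quiver Grassmannian with all its generizations and locate its new cohomology in the kernels of specialization maps. They use this as a heuristic to characterize the supports of linear degenerations of flag varieties.

Here we study the ring structure. We put the generizations of $\mathrm{Gr}_e(M)$ into one family, whose total space is smooth and has the same cohomology as $\mathrm{Gr}_e(M)$. We build this space one indecomposable at a time, alternately forming a vector bundle and deleting a closed subset. The kernel at the step attached to $Y$ is generated by exactly the classes $c_p^Y$ of Theorem A.

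Computing Chow rings of quotients by excision is a classical technique; see [ES] and, for quiver moduli, [Fr]. The relations resemble Tanisaki's relations for Springer fibres [T].

## 2. Preliminaries

### Representations

For $I$-graded vector spaces $A,B$, put

$$C^0(A,B)=\bigoplus_i\mathrm{Hom}(A_i,B_i),\qquad C^1(A,B)=\bigoplus_{a:i\to j}\mathrm{Hom}(A_i,B_j).$$

A representation on $A$ is an element $x_A\in C^1(A,A)$. For two representations, the map

$$\delta:C^0(A,B)\to C^1(A,B),\qquad \delta f=x_Bf-fx_A,$$

has kernel $\mathrm{Hom}_Q(A,B)$ and cokernel $\mathrm{Ext}^1_Q(A,B)$, functorially in $A$ and $B$. Higher Ext groups vanish.

The Auslander–Reiten quiver of $Q$ is finite and directed. Hence the indecomposables can be numbered $X_1,\dots,X_r$ so that

$$\mathrm{End}(X_k)=\mathbb C,\qquad \mathrm{Hom}(X_j,X_k)=0\ \ (j<k),\qquad \mathrm{Ext}^1(X_k,X_j)=0\ \ (j\le k). \tag{1}$$

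Each $X_k$ has an open orbit in its representation space.

Let $\mathcal F_k$ be the class of representations $K$ with $\mathrm{Hom}(X_j,K)=0$ for all $j\le k$. By (1), these are the direct sums of copies of $X_{k+1},\dots,X_r$. Thus $\mathcal F_0$ contains every representation, and $\mathcal F_r=\{0\}$.

**Lemma 1.**

1. *If $K\in\mathcal F_{k-1}$, then $\mathrm{Ext}^1(K,X_k)=0$, and every nonzero map $X_k\to K$ is a split injection.*
2. *If $0\to X_k\to K\to\bar K\to0$ is exact, then $K\in\mathcal F_{k-1}$ if and only if $\bar K\in\mathcal F_{k-1}$.*

*Proof.* For the first part, write $K=X_k^m\oplus K'$ with $K'\in\mathcal F_k$ and apply (1). For the second, if $K\in\mathcal F_{k-1}$ then the sequence splits by the first part. Conversely, $\mathcal F_{k-1}$ contains $X_k$ and is closed under extensions. ∎

### Equivariant Chow groups

We use integral equivariant Chow groups and the following standard facts [EG, Fu].

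* For a closed invariant subset $D\subset W$, the sequence $A^H_*(D)\to A^H_*(W)\to A^H_*(W\setminus D)\to0$ is exact.
* Pullback to an equivariant vector bundle is an isomorphism.
* $A_G^*(G\times^HF)=A^*_H(F)$ for a closed subgroup $H\subset G$ and a smooth $H$-variety $F$.
* If a Levi factor of $H$ is a product of general linear groups, then $A^*_H(\mathrm{pt})$ is the polynomial ring on the Chern classes of their standard representations.

Call an $H$-variety an *$H$-tower* if it is obtained from a point by repeatedly taking equivariant vector bundles and invariant open subsets. An $H$-tower $F$ is smooth (possibly empty), and $A_H^*(\mathrm{pt})\to A^*_H(F)$ is surjective.

Let $E$ and $\mathcal K$ be bundles of ranks $m$ and $n$. Let $q:\mathbb P(E)\to W$ be the bundle of lines in $E$, and put $\zeta=c_1(\mathcal O(1))$. The identity $q_*\zeta^{m-1+l}=c_l(-E)$ gives

$$q_*\big(\zeta^j\,c_n(\mathcal K\otimes\mathcal O(1))\big)=c_{n-m+1+j}(\mathcal K-E)\qquad(j\ge0). \tag{2}$$

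This also holds for $m=0$, when both sides vanish.

## 3. The tower

Write $M=M^{(1)}\oplus\dots\oplus M^{(r)}$, where $M^{(k)}$ is a possibly zero sum of copies of $X_k$. Put

$$M^{\le k}=\bigoplus_{j\le k}M^{(j)},\qquad d^k=\dim M^{\le k},\qquad S_k=\bigoplus_{j<l\le k}C^1(M^{(j)},M^{(l)}).$$

For $s\in S_k$, let $N_s$ be the representation obtained by adding $s$ to the structure maps of $M^{\le k}$. Write $s=(s',\sigma)$ with $s'\in S_{k-1}$ and $\sigma\in C^1(M^{\le k-1},M^{(k)})$. There is an exact sequence

$$0\to M^{(k)}\to N_s\to N_{s'}\to0.$$

So $N_s$ is filtered by copies of $X_1,\dots,X_k$, and (1) gives

$$\mathrm{Ext}^1(X_k,N_s)=0,\qquad \langle\dim X_k,d^k\rangle=[X_k,M^{\le k}]=[X_k,M]. \tag{3}$$

Fix a graded space $V$ of dimension $e$. Put $G=\prod_iGL(V_i)$ and $R_e=C^1(V,V)$. Identify $A_G^*(\mathrm{pt})$ with $\Lambda_e$ by $c_p(V_i)=u_{i,p}$.

Consider the scheme of triples

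$$(x,s,\phi)\in R_e\times S_k\times C^0(V,M^{\le k})$$

such that $\phi:(V,x)\to N_s$ is a morphism of representations. Define two $G$-stable open subschemes:

$$W_k(e)=\{\ker\phi\in\mathcal F_{k-1}\}\ \supset\ Z_k(e)=\{\ker\phi\in\mathcal F_k\}.$$

They are open because $\mathrm{Hom}(X_j,\ker\phi)$ is the kernel of the linear map $\iota\mapsto(\delta\iota,\phi\iota)$ on $C^0(X_j,V)$. We have $Z_0(e)=R_e$, while $Z_r(e)$ is the locus where $\phi$ is injective.

**Proposition 2.** *The projection $M^{\le k}\to M^{\le k-1}$ makes $W_k(e)$ a $G$-equivariant vector bundle over $Z_{k-1}(e)$. Consequently $W_k(e)$ and $Z_k(e)$ are $G$-towers. When nonempty, they have dimension*

$$\dim R_e+\dim S_k+\langle e,d^k\rangle. \tag{4}$$

*Proof.* Write $s=(s',\sigma)$ and $\phi=(\phi',\psi)$, with $\psi\in C^0(V,M^{(k)})$. The equations for $\phi$ say that $\phi':(V,x)\to N_{s'}$ is a morphism and that

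$$\delta\psi+\sigma\phi'=0\quad\text{in }C^1(V,M^{(k)}). \tag{5}$$

The quotient $\ker\phi'/\ker\phi$ embeds in $M^{(k)}$. By (1), it follows that $\mathrm{Hom}(X_j,\ker\phi)=\mathrm{Hom}(X_j,\ker\phi')$ for $j<k$. Hence $W_k(e)$ is the scheme of solutions $(\psi,\sigma)$ of the linear equation (5) over $Z_{k-1}(e)$.

It suffices to show that $(\psi,\sigma)\mapsto\delta\psi+\sigma\phi'$ is surjective at every point of $Z_{k-1}(e)$. Equivalently, the composite

$$\mathrm{Ext}^1(N_{s'},M^{(k)})\to\mathrm{Ext}^1(\operatorname{im}\phi',M^{(k)})\to\mathrm{Ext}^1((V,x),M^{(k)})$$

must be surjective. The first map is surjective because $\mathrm{Ext}^2=0$. The second is surjective because $\mathrm{Ext}^1(\ker\phi',M^{(k)})=0$ by Lemma 1.

The resulting bundle has rank $\dim S_k-\dim S_{k-1}+\langle e,\dim M^{(k)}\rangle$. This gives (4) by induction. ∎

## 4. The relations

**Proposition 3.** *Let $Y=X_k$ and $y=\dim Y$. The kernel of $A_G^*(W_k(e))\to A_G^*(Z_k(e))$ is the ideal generated by the classes $c^Y_p$ with $p>[Y,M]-\langle y,e\rangle$.*

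*Proof.* Put $W=W_k(e)$ and $D=W\setminus Z_k(e)$. The kernel is the image of $A_*^G(D)$.

**Step 1: a projective cover of $D$.** Regard the $G$-modules $E^0=C^0(Y,V)$ and $E^1=C^1(Y,V)$ as bundles on $W$. Consider the bundle map

$$E^1\oplus C^0(Y,M^{\le k})\longrightarrow C^1(Y,M^{\le k}),\qquad(\eta,f)\mapsto\phi\eta-\delta f, \tag{6}$$

where $\delta$ is formed using $Y$ and $N_s$. By (3) this $\delta$ is surjective, so the kernel $\mathcal K$ of (6) is an equivariant vector bundle. Since $G$ acts trivially on $C^\bullet(Y,M^{\le k})$, (3) also gives

$$c(\mathcal K)=c(E^1),\qquad\operatorname{rk}\mathcal K=\dim E^1+[Y,M]. \tag{7}$$

Because $\phi$ is a morphism, $\phi\,\delta\iota=\delta(\phi\iota)$. Thus there is a bundle map

$$\theta:E^0\to\mathcal K,\qquad\theta(\iota)=(\delta\iota,\phi\iota).$$

Its kernel at a point is $\mathrm{Hom}(Y,\ker\phi)$, which is nonzero exactly on $D$.

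Let $\Sigma\subset W\times\mathbb P(E^0)$ be the zero scheme of the section of $\mathcal K\otimes\mathcal O(1)$ induced by $\theta$. It maps properly onto $D$. Stratify $D$ by the dimension of $\ker\theta$. Over each reduced stratum, $\Sigma$ is the projectivization of a nonzero equivariant vector bundle, so pushforward is surjective there. By the localization sequence and induction on the strata, $A_*^G(\Sigma)\to A^G_*(D)$ is surjective.

**Step 2: the section is transverse.** At any point $(x,s,\phi,[\iota])$ of $\Sigma$, the map $\iota$ is injective by Lemma 1.

Fix an injective $\iota\in E^0$. Put $A=\iota(Y)$ and choose a graded complement $\bar V$ of $A$ in $V$. The subscheme $W_\iota\subset W$ where $\theta(\iota)=0$ is given by

$$x=\begin{pmatrix}\iota x_Y\iota^{-1}&\xi\\0&\bar x\end{pmatrix},\qquad\phi=(0,\bar\phi).$$

The equations saying that $\phi$ is a morphism become the equations saying that $\bar\phi:(\bar V,\bar x)\to N_s$ is a morphism. They do not involve $\xi$. There is an exact sequence

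$$0\to Y\to\ker\phi\to\ker\bar\phi\to0,$$

so by Lemma 1 the open conditions on $\phi$ and $\bar\phi$ also agree. Hence, as schemes,

$$W_\iota\cong C^1(\bar V,A)\times W_k(e-y). \tag{8}$$

This is smooth by Proposition 2. If it is nonempty, then by (3), (4) and (7) its codimension in $W$ is

$$\dim R_e-\dim R_{e-y}-\dim C^1(\bar V,A)+\langle y,d^k\rangle=\dim C^1(A,V)+[Y,M]=\operatorname{rk}\mathcal K .$$

So the section is transverse to zero, already along the factor $W$. Therefore $\Sigma$ is smooth, and its class is the top Chern class of $\mathcal K\otimes\mathcal O(1)$.

**Step 3: $A_G^*(\Sigma)$ is generated by $\zeta$ as a $\Lambda_e$-algebra.** Assume $\Sigma\ne\emptyset$. Sending $[\iota]$ to $\iota(Y)$ defines an equivariant map

$$\Sigma\to\prod_i\mathrm{Gr}_{y_i}(V_i)=G/H,$$

where $H$ is the stabilizer of $A$. Thus $\Sigma=G\times^HF$, where $F$ is the fibre over $A$.

Let $R^A\subset R_e$ be the $H$-submodule of representations preserving $A$. Since $\mathrm{Aut}(Y)=\mathbb C^*$, the map $[\iota]\mapsto\iota x_Y\iota^{-1}$ identifies the graded isomorphisms $Y\to A$, up to scalar, with the open orbit in $C^1(A,A)$. By the computation in Step 2, $F$ is therefore $H$-equivariantly isomorphic to the open subset of

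$$R^A\times_{R_{e-y}}W_k(e-y)$$

where $x|_A\cong Y$. Here $H$ acts on $W_k(e-y)$ through its action on $V/A$. This fibre product is the pullback to $R^A$ of the tower over $R_{e-y}$ in Proposition 2. So $F$ is an $H$-tower.

It follows that $A_G^*(\Sigma)=A_H^*(F)$ is generated by the Chern classes of the bundles $\iota(Y_i)$ and $V_i/\iota(Y_i)$. Since $\iota(Y_i)\cong Y_i\otimes\mathcal O(-1)$, their total Chern classes are

$$(1-\zeta)^{y_i}\qquad\text{and}\qquad c(V_i)(1-\zeta)^{-y_i}.$$

This proves the assertion.

**Step 4: pushforward.** By Steps 1–3, the image of $A_*^G(D)$ in $A_G^*(W)$ is spanned over $\Lambda_e$ by the classes

$$q_*\big(\zeta^j\,c_{\rm top}(\mathcal K\otimes\mathcal O(1))\big),\qquad j\ge0 .$$

By (2) and (7), these are the classes $c_p(E^1-E^0)$ with

$$p>\operatorname{rk}\mathcal K-\dim E^0=[Y,M]-\langle y,e\rangle.$$

Finally, $c_p(E^1-E^0)=c^Y_p$ by definition. ∎

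## 5. Proofs of Theorem A and Corollary B

Put $S=S_r$, and consider the family

$$\mathcal G=\{(s,U):s\in S,\ U\in\mathrm{Gr}_e(N_s)\}.$$

The projection $\pi:\mathcal G\to S$ is projective, and $\pi^{-1}(0)=\mathrm{Gr}_e(M)$.

The map $(x,s,\phi)\mapsto(s,\operatorname{im}\phi)$ makes $Z_r(e)$ the frame bundle of the tautological bundles on $\mathcal G$. So $\mathcal G$ is smooth and $A^*(\mathcal G)=A_G^*(Z_r(e))$, with $c_p(\mathcal U_i)=u_{i,p}$.

**Lemma 4.** *The cycle map $A^*(\mathcal G)\to H^*(\mathcal G)$ and the restriction $H^*(\mathcal G)\to H^*(\mathrm{Gr}_e(M))$ are isomorphisms.*

*Proof.* Write $M=T_1\oplus\dots\oplus T_m$ with each $T_j$ indecomposable. List the summands of $M^{(1)}$ first, then those of $M^{(2)}$, and so on. Let $\mathbb C^*$ act on $T_j$ with weight $j$. Then $\pi$ is equivariant, and all weights on $S$ are positive.

For an equivariant constructible complex on a vector space with positive weights, global cohomology equals the stalk at the origin [Sp]. Apply this to $R\pi_*\mathbb Z$. By proper base change, the restriction map is an isomorphism.

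Every point of $\mathcal G$ has a limit as $t\to0$. The fixed locus is the disjoint union of the products

$$\prod_j\mathrm{Gr}_{f^j}(T_j),\qquad\sum_jf^j=e.$$

Each product has an affine paving, because quiver Grassmannians of indecomposable representations of Dynkin quivers have one [CEFR].

Since $\mathcal G$ is smooth and quasi-projective, the attracting sets are Zariski locally trivial affine-space bundles over the fixed components [BB]. The product attracting $(s,U)$ is determined by the upper semicontinuous functions $\dim\big(U\cap(T_j\oplus\dots\oplus T_m)\big)$. So the attracting sets are the strata of a filtration of $\mathcal G$ by closed subsets.

Consider the property that odd Borel–Moore homology vanishes and the cycle map is bijective. It holds for affine spaces, and it is inherited by such bundles and filtrations [DLP, 1.8–1.9]. Hence it holds for $\mathcal G$. Poincaré duality finishes the proof. ∎

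*Proof of Theorem A.* Start from $A_G^*(Z_0(e))=\Lambda_e$. By Proposition 2, passing from $Z_{k-1}(e)$ to $W_k(e)$ does not change the equivariant Chow ring. By Proposition 3, passing from $W_k(e)$ to $Z_k(e)$ imposes exactly the relations attached to $X_k$. So $A_G^*(Z_r(e))=A^*(\mathcal G)$ is the ring in Theorem A. Now apply Lemma 4. ∎

*Proof of Corollary B.* In [CEFF], the specialization map is defined by extending a class to a neighbourhood of $\mathrm{Gr}_e(N)$ in the universal family and restricting it to a nearby fibre. The bundles $\mathcal U_i$ are defined equivariantly on the whole family, so specialization preserves their Chern classes. It is therefore the natural map between the two quotients of $\Lambda_e$ in Theorem A. ∎

**Example 1.** Take $Q=(1\to2)$ and $e=(1,2)$, and let $M$ be a map $\mathbb C^3\to\mathbb C^3$ of rank $\rho$. Put $u_1=1-vz$ and $u_2^{-1}=1-wz$. Theorem A gives

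$$H^*(\mathrm{Gr}_e(M))=\mathbb Z[v,w]\big/\big(v^3,\ w^3,\ h_{5-\rho}(v,w)\big),$$

where $h_p$ is the complete symmetric polynomial. For $\rho=3$ this is the cohomology of the flag variety. For $\rho=2$, the new cohomology in the sense of [CEM] is spanned by $h_2(v,w)$.

**Example 2.** Let $Q$ be of type $D_4$, with arrows $1,2,3\to0$. Let $M$ be given by three lines in $\mathbb P^3$, of which the first two meet in a point and the third is general. This representation is not rigid. Take $e_0=2$ and $e_1=e_2=e_3=1$.

The roots $(1;1,0,1)$ and $(1;0,1,1)$ give $u_0=u_1u_3=u_2u_3$. Write $u_1=u_2=1+vz$ and $u_3=1+wz$. The projectives at the leaves give $v^2=w^2=0$, and the root $(1;1,1,0)$ then gives $vw=0$. No other root gives a linear relation. So the ring is $\mathbb Z[v,w]/(v,w)^2$. This agrees with the geometry: the transversals to the three lines form two copies of $\mathbb P^1$ meeting in a point.

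**Remarks.** The ring in Theorem A is nonzero exactly when $[Y,M]\ge\langle\dim Y,e\rangle$ for all indecomposable $Y$. This recovers the nonemptiness criterion of [MR].

The Dynkin hypothesis cannot be dropped. For the Kronecker quiver, the sum of two non-isomorphic indecomposables of dimension $(1,1)$ has exactly two subrepresentations of that dimension, so $c_M$ is not surjective.

## 6. The Kamnitzer–Knutson–Mirković conjecture

Let $M$ be a module over the preprojective algebra $\Pi$ of $Q$. View $\gamma\in\mathbb Z^I$ as a linear form on dimension vectors, and put

$$h_M(\gamma)=\max\{\gamma(\dim N):N\subset M\text{ a submodule}\}.$$

The *chamber weights* are the Weyl group conjugates of the coordinate forms. On them, $h_M(\gamma)$ is the Baumann–Kamnitzer function $D_\gamma(M)$; see [BKT].

Let $\mathcal R_e(M)$ be the quotient of $\Lambda_e$ by the conditions

$$\deg_z\prod_iu_i(z)^{-\gamma_i}\le h_M(\gamma)-\gamma(e) \tag{9}$$

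for all chamber weights $\gamma$. Dong [D, §§3, 4.1] identifies $\mathcal R_e(M)\otimes\mathbb C$ with the coordinate ring of a component of the torus-fixed subscheme of the cycle attached to $M$ in the affine Grassmannian. His Conjecture 1 asserts that $u_{i,p}\mapsto c_p(\mathcal U_i)$ is an isomorphism from this ring to the complex cohomology of the variety $\mathrm{Gr}_e^\Pi(M)$ of submodules.

**Theorem C.**

1. *The conjecture holds, even over $\mathbb Z$, whenever $M$ is a representation of $Q$, that is, the reversed arrows act by zero.*
2. *It fails for some $\Pi$-module of type $D_4$.*

*Proof of 1.* Let $\gamma\in\mathbb Z^I$. Starting at the sources of $Q$, solve

$$y_j-n_j=\gamma_j+\sum_{a:i\to j}y_i,\qquad y_j,n_j\ge0,\qquad y_jn_j=0.$$

Then $\gamma(f)=\langle y,f\rangle-\sum_in_if_i$ for all $f$. Let $Y$ be the rigid representation of dimension $y$.

For any $N\subset M$ we have $\gamma(\dim N)\le[Y,N]\le[Y,M]$. Equality holds when $N$ is the sum of the images of all maps $Y\to M$. Indeed, this $N$ is a quotient of a power of $Y$, so $\mathrm{Ext}^1(Y,N)=0$, and $N_i=0$ whenever $n_i>0$. Thus $h_M(\gamma)=[Y,M]$, and (9) reads

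$$\deg_z\Big(c^Y(z)\prod_iu_i(z)^{n_i}\Big)\le[Y,M]-\langle y,e\rangle+\sum_in_ie_i .$$

The series $c^Y$ is multiplicative in direct sums, and $\deg u_i\le e_i$. So every condition (9) follows from the relations of Theorem A.

Conversely, let $Y$ be indecomposable. Then $\dim Y=\Phi^{-m}\dim P_i$ for some $m$ and some indecomposable projective $P_i$, where $\Phi$ is the Coxeter transformation. This transformation lies in the Weyl group and preserves the Euler form. Hence $\langle\dim Y,f\rangle=(\Phi^mf)_i$, and $\gamma=\langle\dim Y,-\rangle$ is a chamber weight. For this $\gamma$, condition (9) is the relation of Theorem A attached to $Y$. The two ideals therefore coincide.

*Proof of 2.* Let $0$ be the central vertex. Put $M_0=\mathbb C^2\oplus\mathbb C^2$, and $M_i=\mathbb C^2$ for $i=1,2,3$. Choose $\lambda\ne\mu$ and set

$$D_1=\mathrm{diag}(\lambda,\mu),\qquad D_2=1-D_1,\qquad D_3=-1.$$

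Define $p_i:M_0\to M_i$ and $q_i:M_i\to M_0$ by $p_i(v,w)=v$ and $q_i(v)=(0,D_iv)$. Then $p_iq_i=0$ and $\sum_iq_ip_i=0$, so $M$ is a $\Pi$-module. (Such $D_4$ modules are familiar from comparisons of canonical bases; see [BKK].)

Consider a submodule $U$ of dimension $e=(2;1,1,1)$. The first projection $\ell$ of $U_0$ lies in each line $U_i$. There are two cases.

* If $\ell=0$, then $U_0=0\oplus\mathbb C^2$ and the three lines $U_i$ are arbitrary. This gives $(\mathbb P^1)^3$.
* If $\ell$ is a line, then each $U_i$ equals $\ell$, and $U_0\cap(0\oplus\mathbb C^2)$ is a line containing each $0\oplus D_i\ell$. So $\ell$ is one of the two eigenlines of $D_1$, and $0\oplus\ell\subset U_0\subset\ell\oplus\mathbb C^2$. Every plane $U_0$ between these two spaces gives a submodule.

Thus $\mathrm{Gr}^\Pi_e(M)$ is $(\mathbb P^1)^3$ with two disjoint projective lines attached, each at one point. Its second Betti number is $5$, so the four classes $c_1(\mathcal U_i)$ do not span $H^2$. ∎

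Theorem C concerns the formulation in [D]. We make no claim about the differently formulated conjectures in [BKK].

## 7. Flags and intersection cohomology

Let $\mathbf e=(0=e^0\le e^1\le\dots\le e^l=e)$. The quiver flag variety $\mathrm{Fl}_{\mathbf e}(M)$ parametrizes chains of subrepresentations $U^1\subset\dots\subset U^l\subset M$ with $\dim U^j=e^j$. These varieties include the fibres in Lusztig's construction of the canonical basis. Let $\Lambda_{\mathbf e}$ be the polynomial ring on formal Chern classes of the bundles $\mathcal U_i^j/\mathcal U_i^{j-1}$.

Let $Y$ be indecomposable, and let $\mathbf y=(0=y^0\le\dots\le y^l=\dim Y)$. The projective variety $B_{\mathbf y}=\mathrm{Fl}_{\mathbf y}(Y)$ is smooth or empty, being a fibre over the open orbit in a family with smooth total space. Let $\mathcal Y^\bullet$ be its tautological flag. Define the virtual bundle

$$\chi_{\mathbf y}=\sum_{j=1}^l\Big(\sum_i\mathcal Hom(\mathcal Y_i^j/\mathcal Y_i^{j-1},\mathcal U_i^j)-\sum_{a:i\to i'}\mathcal Hom(\mathcal Y_i^j/\mathcal Y_i^{j-1},\mathcal U_{i'}^j)\Big).$$

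Its Chern classes lie in $H^*(B_{\mathbf y})\otimes\Lambda_{\mathbf e}$, and its rank is $\sum_j\langle y^j-y^{j-1},e^j\rangle$.

**Theorem D.** *The map $\Lambda_{\mathbf e}\to H^*(\mathrm{Fl}_{\mathbf e}(M))$ is surjective. Its kernel is generated by the elements*

$$\int_{B_{\mathbf y}}\beta\,c_p(-\chi_{\mathbf y}),\qquad\beta\in H^*(B_{\mathbf y}),\quad p>[Y,M]-\operatorname{rk}\chi_{\mathbf y}, \tag{10}$$

*for all indecomposable $Y$ and all $\mathbf y$.*

*Proof.* Fix a flag $V^\bullet$ of type $\mathbf e$ in $V$, with stabilizer $P\subset G$. Write $C^\bullet_{\rm fil}$ for spaces of flag-preserving maps, and put $R_{\mathbf e}=C^1_{\rm fil}(V,V)$. Pull back the tower of Section 3 along $R_{\mathbf e}\subset R_e$. This gives $P$-towers $W_k(\mathbf e)$ and $Z_k(\mathbf e)$. Their dimensions are given by (4), with $R_{\mathbf e}$ in place of $R_e$.

The quotient $Z_r(\mathbf e)/P$ is the total space of the family $\mathrm{Fl}_{\mathbf e}(N_s)$, $s\in S$, and it is smooth. For the action used in Lemma 4, its fixed locus is a disjoint union of products of flag varieties of indecomposables. These have affine pavings by Zhou [Z]. The proof of Lemma 4 therefore gives

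$$A_P^*(Z_r(\mathbf e))=H^*(\mathrm{Fl}_{\mathbf e}(M)).$$

The same pavings give $A^*(B_{\mathbf y})=H^*(B_{\mathbf y})$.

It remains to compute the kernel at step $k$. Put $Y=X_k$ and $W=W_k(\mathbf e)$, and define $D$ and $\Sigma$ as in Proposition 3. As in Step 1, $A_*^P(\Sigma)\to A_*^P(D)$ is surjective. Stratify $\Sigma$ by the type $\mathbf y$ of the flag $\iota^{-1}(V^\bullet)$ in $Y$, and call the strata $\Sigma_{\mathbf y}$. Each union $\Sigma_{\ge\mathbf y}$ is closed.

*Classes attached to a stratum.* On $B_{\mathbf y}$, let $E^n_{\mathbf y}=C^n_{\rm fil}(\mathcal Y,V)$ for $n=0,1$, so that $E^0_{\mathbf y}-E^1_{\mathbf y}=\chi_{\mathbf y}$. Define $\mathcal K_{\mathbf y}$ on $W\times B_{\mathbf y}$ as the kernel of (6), with $E^1_{\mathbf y}$ in place of $E^1$. Then (7) holds with the same replacement, and $\theta$ maps $E^0_{\mathbf y}$ to $\mathcal K_{\mathbf y}$.

Let $\Gamma_{\mathbf y}\subset W\times\mathbb P(E^0_{\mathbf y})$ be the zero scheme of the induced section of $\mathcal K_{\mathbf y}\otimes\mathcal O(1)$. Let $\epsilon_{\mathbf y}\in A_*^P(\Gamma_{\mathbf y})$ be its localized top Chern class [Fu, §14.1].

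Forgetting the flag in $Y$ gives a proper map $f:\Gamma_{\mathbf y}\to\Sigma_{\ge\mathbf y}$. On the open subset $\Gamma^\circ=f^{-1}(\Sigma_{\mathbf y})$, that flag equals $\iota^{-1}(V^\bullet)$. So $f$ identifies $\Gamma^\circ$ with $\Sigma_{\mathbf y}$ as reduced schemes.

*Transversality on $\Gamma^\circ$.* Fix the pair $(Y^\bullet,\iota)$ of a point of $\Gamma^\circ$, and put $A=\iota(Y)$. Choose the complement $\bar V$ so that $V^j=(V^j\cap A)\oplus(V^j\cap\bar V)$ for all $j$. The computation of (8) now gives

$$W_\iota\cong C^1_{\rm fil}(\bar V,A)\times W_k(\mathbf e-\mathbf y).$$

This is smooth of codimension $\dim C^1_{\rm fil}(A,V)+[Y,M]=\operatorname{rk}\mathcal K_{\mathbf y}$ in $W$. Hence $\Gamma^\circ$ is smooth, and $\epsilon_{\mathbf y}$ restricts to its fundamental class.

*Generators on $\Gamma^\circ$.* The group $P$ acts transitively on the graded subspaces $A\subset V$ with $\dim(A\cap V^j)=y^j$ for all $j$. So $\Gamma^\circ=P\times^HF$, where $H$ is the stabilizer of $A$ in $P$. As in Step 3, $F$ is an invariant open subset of

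$$(R_{\mathbf e}\cap R^A)\times_{R_{\mathbf e-\mathbf y}}W_k(\mathbf e-\mathbf y),$$

and hence an $H$-tower. A Levi factor of $H$ is the product of the general linear groups of the graded pieces of $A$ and $V/A$. On $\Gamma^\circ$, the flag in $A$ is $\mathcal Y^\bullet\otimes\mathcal O(-1)$. By the Whitney formula, $A^*_P(\Gamma^\circ)$ is generated by $\Lambda_{\mathbf e}$, $A^*(B_{\mathbf y})$ and $\zeta$.

*Conclusion.* The classes $f_*(\beta\zeta^j\cap\epsilon_{\mathbf y})$ are supported on $\Sigma_{\ge\mathbf y}$, and their restrictions span $A_*^P(\Sigma_{\mathbf y})$ over $\Lambda_{\mathbf e}$. By localization, these classes for all $\mathbf y$ together span $A_*^P(\Sigma)$ over $\Lambda_{\mathbf e}$. By (2), their pushforwards to $W$ are exactly the elements (10) attached to $Y$. ∎

Let $\mathcal I$ be the rational intersection complex of an orbit closure $\overline{\mathcal O}$ in the representation space $R_d$.

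**Corollary E.** *For every $M\in R_d$, the map $H^*(R_d,\mathcal I)\to\mathcal H^*_M(\mathcal I)$ is surjective. If $M$ degenerates to $N$, then*

$$\dim\mathcal H^n_M(\mathcal I)\le\dim\mathcal H^n_N(\mathcal I)\qquad\text{for every }n.$$

This is the analogue, uniform in all Dynkin types, of the monotonicity of Kazhdan–Lusztig polynomials due to Irving [I] and Braden–MacPherson [BM]. See [Mc] for certain symmetric orbit closures.

*Proof.* By Reineke [R], for a suitable $\mathbf e$ the universal flag family $\pi:\mathcal X\to R_d$, with fibres $\mathrm{Fl}_{\mathbf e}(M)$, is a resolution of $\overline{\mathcal O}$. By the decomposition theorem [BBD], a shift of $\mathcal I$ is a direct summand of $R\pi_*\mathbb Q$. By Theorem D, the map $H^*(\mathcal X,\mathbb Q)\to H^*(\pi^{-1}(M),\mathbb Q)$ is surjective. Surjectivity passes to direct summands, which proves the first claim.

Choose a small ball $\Omega$ around $N$ with $H^*(\Omega,\mathcal I)=\mathcal H_N^*(\mathcal I)$. It contains a point $M'\cong M$. The surjection $H^*(R_d,\mathcal I)\to\mathcal H^*_{M'}(\mathcal I)$ factors through $H^*(\Omega,\mathcal I)$, which proves the inequality. ∎
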